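\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\Cat}{\mathrm{Cat}}
\renewcommand{\epsilon}{\varepsilon}

\title{\textsc{Zigzag Strips and the Scaling Limit\\of Outerplanar Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caraceni's theorem that uniform simple outerplanar
maps with $n$ vertices, with distances divided by $\sqrt n$, converge to
$7\sqrt2/9$ times the Brownian tree. Cutting a map into zigzag strips codes it
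by a bicoloured plane tree on which distances to the root are exact sums of
explicit edge lengths. The mean edge length, $7/9$, is obtained by summing
geometric series, and the only limit theorem we quote is the one for uniform
plane trees.
\end{abstract}

\section{Introduction}

Aldous' continuum random tree (CRT) \cite{Ald93} describes the large-scale
shape of many random graphs that are not themselves trees, among them
dissections of polygons \cite{CHK} and graphs from subcritical classes
\cite{PSW}. This note is about the case of outerplanar maps.

A planar map is \emph{outerplanar} when one face, the \emph{outerface}, is
incident to every vertex, and \emph{simple} when it has neither loops nor
multiple edges. It is \emph{rooted} by choosing an oriented edge with the
outerface on its left; this edge starts at the \emph{root vertex}. From now on
\emph{map} means rooted simple outerplanar map, and a lone vertex counts as a
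map. We write $(\mathcal T_e,d)$ for the real tree coded by a normalised
Brownian excursion $e$, as in \cite{LG05}.

\begin{teo}[Caraceni \cite{Car}]\label{main}
If $\mathbf M_n$ is uniform among maps with $n$ vertices and $d_{gr}$ is its
graph distance, then
\[
\Big(V(\mathbf M_n),\frac{d_{gr}}{\sqrt n}\Big)
\xrightarrow[n\to\infty]{(d)}\frac{7\sqrt2}{9}\cdot(\mathcal T_e,d)
\]
in the Gromov--Hausdorff topology.
\end{teo}

Caraceni's proof starts from a bijection of Bonichon, Gavoille and Hanusse
\cite{BGH} with a class of bicoloured trees. Geodesics are traced on the tree
by an algorithm which, on a Galton--Watson tree conditioned to survive, becomes
a four-state Markov chain. Stufler \cite{Stu} found a shorter proof, which also
covers random edge weights and subclasses of maps. He codes a map by a simply
generated tree decorated with sequences of dissections, so that distances along
a branch have independent increments. These increments are themselves distances
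in random dissections. One therefore has to bound the diameters of the
decorations, and finding the constant requires a separate computation of a mean
distance in a random dissection.

Our proof rests on a coding, described in Section~\ref{bijection}, that leaves
no shortest-path problem to solve. The tree is a uniform plane tree with fair
colours, up to a condition at the root. The $j$-th child of a vertex is further
from the root of the map than its parent by exactly $\lfloor j/2\rfloor$ or
$1$, according to whether or not some child of rank at least $j$ is black
(Section~\ref{distances}). The constant is then
$\frac23\cdot\frac23+\frac13\cdot1=\frac79$ (Section~\ref{random}), and the
theorem follows in Section~\ref{conclusion}. We need no Markov chain, no
generating functions and no estimate on blocks or degrees.

Several ingredients are borrowed. The decomposition into blocks is classical,
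and we use it in the form given in \cite{Stu}. Comparing a graph with a tree by
a first moment bound and an exponential inequality is the method of Curien,
Haas and Kortchemski \cite{CHK}, followed in both \cite{Car} and \cite{Stu}.
Passing to a giant subtree to remove a constraint at the root is also done in
\cite{Car}, after \cite{MP}. Our strips explore a dissection by always
advancing from the vertex nearest the root, which is the idea of peeling by
layers \cite{Ang}. What we add is the coding, which differs from that of
\cite{BGH}, and its distance formula; see \cite{GN} for yet another coding,
designed for enumeration.

\section{Outerplanar maps, strips and plane trees}\label{bijection}

A \emph{dissection} is either a single oriented edge (the \emph{trivial}
dissection) or a polygon with non-crossing diagonals and one oriented side. The
oriented edge is its \emph{root}. We identify a dissection with its mirror
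image, so that it has exactly one drawing with the outerface to the left of the
root.

The blocks of a map are dissections, since the outerface of a $2$-connected map
is bounded by a cycle through all its vertices. Moreover, no block lies in an
inner face of another. Call a map \emph{planted} if its root vertex belongs to
exactly one block. We then have two standard decompositions
\cite[Section~2]{Stu}:
\begin{itemize}
\item[(B1)] a map is the same as a finite, possibly empty, sequence of planted
maps, glued at their root vertices;
\item[(B2)] a planted map is the same as a dissection (its \emph{root block})
together with one map for each non-root vertex of the dissection, attached in
the outer corner of that vertex.
\end{itemize}
We go one step further and decompose the dissections.

\begin{df}
Let $b_1\ldots b_m$ be a word in the colours black and white which is empty or
ends with black. Its \emph{strip} has vertices $v_{-1},v_0,\ldots,v_m$ and the
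following edges: the root $(v_{-1},v_0)$, a \emph{rail} $(v_{j-2},v_j)$ for
each $1\le j\le m$, and a \emph{rung} $v_{j-1}v_j$ for each $j$ such that $b_j$
is black.
\end{df}

For $m\ge1$ the strip is a dissection whose sides are the root, the rails and
the last rung (Figure~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,>=stealth,
 w/.style={circle,draw,fill=white,inner sep=1.8pt},
 b/.style={circle,draw,fill=black,inner sep=1.8pt},
 g/.style={circle,draw,fill=gray,inner sep=1.8pt}]
\node[g,label=below:$v$] (v) at (2.1,0) {};
\foreach \k/\col/\len in {1/w/0,2/b/1,3/w/1,4/w/2,5/b/2,6/w/1}{
 \node[\col,label=above:$v_{\k}$] (c\k) at (0.6*\k,1.2) {};
 \draw (v)--(c\k);
 \node at (0.6*\k,2.1) {$\len$};}
\node at (0,2.1) {$\ell$:};
\begin{scope}[xshift=7.3cm]
\foreach \x in {-1,1,3} {\fill[gray!20] (\x,0) arc (180:360:1 and 0.7);}
\foreach \x in {-2,0,2} {\fill[gray!20] (\x,1.2) arc (180:0:1 and 0.7);}
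\foreach \x/\k in {0/1,2/3,4/5} {\node at (\x,-0.38) {$P_{\k}$};}
\foreach \x/\k in {1/2,3/4,-1/6} {\node at (\x,1.55) {$P_{\k}$};}
\node[g,label=left:$v_{-1}$] (u) at (-1,0) {};
\node[g,label=above:$v_0$] (u0) at (0,1.2) {};
\node[w,label=below:$v_1$] (u1) at (1,0) {};
\node[b,label=above:$v_2$] (u2) at (2,1.2) {};
\node[w,label=below:$v_3$] (u3) at (3,0) {};
\node[w,label=right:$v_4$] (u4) at (4,1.2) {};
\node[b,label=right:$v_5$] (u5) at (5,0) {};
\node[w,label=left:$v_6$] (u6) at (-2,1.2) {};
\foreach \p/\q in {u0/u,u1/u,u2/u0,u3/u1,u4/u2,u5/u3,u6/u0}
 {\draw[->,thick] (\p)--(\q);}
\draw[red,thick] (u1)--(u2) (u4)--(u5);
\draw[dotted] (u0)--(u1) (u2)--(u3) (u3)--(u4);
\end{scope}
\end{tikzpicture}
\caption{A vertex $v=v_0$ with $k=6$ children, the last black one having rank
$m=5$, and the corresponding strip. Arrows show $\pi$, rungs are red, and dotted
lines are not edges. The subtree rooted at $v_j$ codes the planted map
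$P_j$.}\label{fig}
\end{figure}

\begin{lem}\label{strip}
Every dissection arises in exactly one way from a strip and arbitrary
dissections $D_1,\ldots,D_m$, by gluing the root of $D_j$ to the rail
$(v_{j-2},v_j)$ for each $j$.
\end{lem}

\begin{proof}
The trivial dissection corresponds to $m=0$. Let $D$ be non-trivial, with root
$(v_{-1},v_0)$, and let $v_1$ be the other neighbour of $v_{-1}$ along the
inner face incident to the root. The edge $(v_{-1},v_1)$ cuts off a possibly
trivial dissection $D_1$, which we root at that edge. Delete all vertices of
$D_1$ except $v_1$, and add the edge $v_0v_1$ if it is missing. This leaves a
dissection $D'$ rooted at $(v_0,v_1)$. Let $b_1$ be black if $v_0v_1$ is an
edge of $D$, and white otherwise.

Then $D\mapsto(b_1,D_1,D')$ is a bijection onto the triples in which $b_1$ is
black whenever $D'$ is trivial. Its inverse glues $D_1$ and $D'$ to two sides
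of a triangle $v_{-1}v_0v_1$ and, if $b_1$ is white, erases the diagonal
$v_0v_1$. By induction on the number of vertices, $D'$ decomposes uniquely into
a strip on $v_0,v_1,\ldots,v_m$, with word $b_2\ldots b_m$, and dissections
$D_2,\ldots,D_m$. The inverse operation extends this strip to that of
$b_1\ldots b_m$, and the constraint on $b_1$ says exactly that this word ends
with black.
\end{proof}

A \emph{bicoloured tree} $\tau$ is a rooted plane tree in which every vertex
other than the root $\emptyset$ is black or white. We write $|x|$ for the
height of a vertex $x$, and $\tau^x$ for the bicoloured tree consisting of $x$
(with its colour forgotten) and its descendants.

\begin{df}\label{graph}
The graph $G(\tau)$ has as vertices those of $\tau$ and one more, $\partial$.
We define its edges together with a function
$\pi\colon\tau\to\tau\cup\{\partial\}$. Set $\pi(\emptyset)=\partial$ and join
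$\emptyset$ to $\partial$. Then treat the vertices $v$ of $\tau$ by increasing
height, as follows. Let $v_1,\ldots,v_k$ be the children of $v$, let $m$ be the
rank of the last black one ($m=0$ if there is none), and put $v_0=v$,
$v_{-1}=\pi(v)$. For $1\le j\le k$ set
\[
\pi(v_j)=\begin{cases}v_{j-2}&\text{if } j\le m,\\ v&\text{if } j>m.\end{cases}
\]
Join $v_j$ to $\pi(v_j)$ and, if $v_j$ is black, also to $v_{j-1}$.
\end{df}

\begin{teo}\label{bij}
There is a bijection $\Phi$ from bicoloured trees with $n$ vertices to planted
maps with $n+1$ vertices such that $\Phi(\tau)$ has underlying graph $G(\tau)$
and root edge $(\partial,\emptyset)$.
\end{teo}

\begin{proof}
Decompose a planted map $P$ by (B2), and its root block by Lemma~\ref{strip}.
The sets $V(D_j)\setminus\{v_{j-2}\}$, $1\le j\le m$, partition the vertices of
the block other than $v_{-1}$ and $v_0$. By (B2), $D_j$ and the maps attached
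at the vertices of $V(D_j)\setminus\{v_{j-2}\}$ are the data of an arbitrary
planted map $P_j$, with root edge $(v_{j-2},v_j)$. (Drawing $P_j$ may require
reflecting $D_j$, which does not change the graph.) By (B1), the map attached
at $v_0$ is an arbitrary sequence of planted maps $P_{m+1},\ldots,P_k$. For
$m<j\le k$, call $(v_0,v_j)$ the root edge of $P_j$ and let $b_j$ be white.

Since $m$ can be recovered as the rank of the last black letter,
\[
P\longmapsto\big((b_1,P_1),\ldots,(b_k,P_k)\big)
\]
is a bijection onto all finite sequences of pairs made of a colour and a
planted map. The non-root vertices of $P$ are $v_0$ and the non-root vertices
of the $P_j$. A bicoloured tree decomposes in the same way, into the colours
$b_j$ of the children $v_j$ of its root and the trees $\tau^{v_j}$. Setting
$P_j=\Phi(\tau^{v_j})$ therefore defines the bijection $\Phi$ recursively.

Finally, $G(\tau)$ is obtained from the graphs $G(\tau^{v_j})$ by identifying
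the extra vertex of each with $\pi(v_j)$, and adding the edge
$\partial\emptyset$ and the rungs. This is also how $P$ is obtained from the
$P_j$, so the claim about the graph follows by induction.
\end{proof}

Call a bicoloured tree \emph{admissible} if all children of its root are white.

\begin{cor}\label{maps}
Maps with $n$ vertices are in bijection with admissible trees with $n$
vertices. The map coded by $\tau$ is isometric to the vertex set of $\tau$
equipped with the graph distance of $G(\tau)$.
\end{cor}

\begin{proof}
The tree $\tau$ is admissible exactly when the root block of $\Phi(\tau)$ is
trivial. By (B2), such a planted map is an arbitrary map with a leaf $\partial$
attached to its root vertex. Removing a leaf does not affect the other
distances.
\end{proof}

\section{Reading map-distances on the tree}\label{distances}

Fix a bicoloured tree $\tau$, and write $d_\tau$ and $d_G$ for the graph
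distances of $\tau$ and $G(\tau)$. In the notation of Definition~\ref{graph},
give each child $v_j$ of each vertex $v$ the \emph{length}
\[
\ell(v_j)=\begin{cases}\lfloor j/2\rfloor&\text{if } j\le m,\\
1&\text{if } j>m.\end{cases}
\]
Define $h$ by $h(\partial)=-1$, $h(\emptyset)=0$ and $h(v_j)=h(v)+\ell(v_j)$.
Part (i) of the next lemma shows that $d_G(x,\partial)=h(x)+1$ for every $x$.

\begin{lem}\label{labels}
\textup{(i)} We have $h(\pi(x))=h(x)-1$ for all $x\in\tau$, and $h$ changes by
at most $1$ along each edge of $G(\tau)$.

\textup{(ii)} For $u\in\tau$, every neighbour in $G(\tau)$ of a strict
descendant of $u$ lies in $\tau^u\cup\{\pi(u)\}$.
\end{lem}

\begin{proof}
(i) The identity holds at $\emptyset$. If it holds at $v$, then
$h(v_j)=h(v)+\lfloor j/2\rfloor$ for all $-1\le j\le m$, while $h(v_j)=h(v)+1$
for $j>m$. So it holds at the children of $v$, and $h$ changes by $0$ or $1$
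along each rung $v_{j-1}v_j$.

(ii) The edges drawn when $v$ is treated have both ends in
$S_v=\{\pi(v),v,v_1,\ldots,v_k\}$. Note that $\pi(v)\in S_{p}$ when $v$ has a
parent $p$. By induction on $|v|$ it follows that
$S_v\subset\tau^u\cup\{\pi(u)\}$ if $v\in\tau^u$, and that $S_v$ contains no
strict descendant of $u$ if $v\notin\tau^u$.
\end{proof}

This is enough to control the distance between any two vertices. Put
\[
c=\frac79,\qquad R(\tau)=\max_{x\in\tau}\big|h(x)-c|x|\big|.
\]

\begin{prop}\label{pairs}
For all $x,y\in\tau$ we have $|d_G(x,y)-c\,d_\tau(x,y)|\le4R(\tau)+2$.
\end{prop}

\begin{proof}
Let $x\ne y$, and let $v$ be their last common ancestor. By symmetry we may
assume $x\neq v$. Let $w$ be the child of $v$ with $x\in\tau^w$, so that
$y\notin\tau^w$. We claim that
\[
h(x)+h(y)-2h(w)\ \le\ d_G(x,y)\ \le\ h(x)+h(y)-2h(v)+2 .
\]
Iterating $\pi$ from $x$ gives a path to $\partial$. By Lemma~\ref{labels}(ii)
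it leaves $\tau^v$ by stepping to $\pi(v)$, and by (i) it gets there in
$h(x)-h(v)+1$ steps. The same applies to $y$, which proves the upper bound.

A geodesic from $x$ to $y$ leaves $\tau^w$, so by (ii) it visits some
$z\in\{w,\pi(w)\}$. By (i) its length is at least $(h(x)-h(z))+(h(y)-h(z))$,
and $h(z)\le h(w)$. This proves the lower bound.

Replacing $h$ by $c|\cdot|$ changes each bound by at most $4R(\tau)$. Since
$d_\tau(x,y)=|x|+|y|-2|v|$ and $|w|=|v|+1$, the result follows.
\end{proof}

\section{Lengths on the bicoloured Galton--Watson tree}\label{random}

Let $\theta$ be a Galton--Watson tree in which a vertex has $k\ge0$ children
with probability $2^{-k-1}$, its non-root vertices being coloured by
independent fair coins. Each bicoloured tree with $n$ vertices has probability
$2^{1-2n}\,2^{1-n}$. Hence $\theta$ conditioned on $\#\theta=n$ is a uniform
bicoloured tree with $n$ vertices, which we call $\theta_n$. Writing $\Cat$ for
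the Catalan numbers, we have
\begin{equation}\label{size}
\mP(\#\theta=n)=2^{1-2n}\,\Cat(n-1)\sim\frac{n^{-3/2}}{2\sqrt{\pi}} .
\end{equation}

Let $J$ satisfy $\mP(J=j)=2^{-j}$ for $j\ge1$. Using an independent coin, let
$X$ equal $\lfloor J/2\rfloor$ with probability $2/3$ and $1$ with probability
$1/3$. Since $\mE\lfloor J/2\rfloor=\sum_{i\ge1}\mP(J\ge2i)
=\sum_{i\ge1}2^{1-2i}=2/3$, we get
\[
\mE X=\frac23\cdot\frac23+\frac13=\frac79=c .
\]

\begin{lem}\label{step}
For every function $f\ge0$,
\[
\mE\sum_{x\in\theta,\ |x|=1}f(\ell(x))=\mE f(X).
\]
\end{lem}

\begin{proof}
The root has a $j$-th child with probability $2^{-j}$. The probability that
this child exists and is white, as are all the $r\geq0$ children after it, is
\[
\sum_{r\ge0}2^{-(j+r)-1}\,2^{-(r+1)}=\frac13\,2^{-j}.
\]
On this event its length is $1$; with the remaining probability
$\frac23\,2^{-j}$ it is $\lfloor j/2\rfloor$. Now sum over~$j$.
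\end{proof}

\begin{prop}\label{lln}
For every $\epsilon>0$,
\[
\mP\Big(\exists x\in\theta_n:\ \big|h(x)-c|x|\big|>\epsilon|x|+n^{1/4}\Big)
\xrightarrow[n\to\infty]{}0 .
\]
\end{prop}

\begin{proof}
For $s=\pm1$, the function
$\varphi_s(\lambda)=\mE\exp\big(\lambda(s(X-c)-\epsilon)\big)$ is finite near
$0$, with $\varphi_s(0)=1$ and $\varphi_s'(0)=-\epsilon$. Fix $\lambda>0$ such
that $\varphi_s(\lambda)\le1$ for both signs.

The lengths of the children of a vertex depend only on the number and the
colours of those children. So the branching property and Lemma~\ref{step} give,
by induction on $g\ge0$,
\[
\mE\sum_{x\in\theta,\ |x|=g}
\exp\Big(\lambda\big(s(h(x)-cg)-\epsilon g\big)\Big)=\varphi_s(\lambda)^g\le1 .
\]
Sum over $s=\pm1$ and $0\le g<n$. By Markov's inequality, the probability that
$\theta$ has a vertex $x$ with $|x|<n$ and
$|h(x)-c|x||>\epsilon|x|+n^{1/4}$ is at most $2n\exp(-\lambda n^{1/4})$. This
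still tends to $0$ after division by \eqref{size}.
\end{proof}

\section{Final proofs}\label{conclusion}

For $n\ge2$, let $C_n\colon[0,1]\to[0,\infty)$ be the contour function of
$\theta_n$. It records the height of a particle that travels around the tree at
constant speed, crossing each edge twice. Without its colours $\theta_n$ is a
uniform plane tree with $n$ vertices, so the following classical result
applies.

\begin{teo}[\cite{Ald93}; see also \cite{LG05,LGM}]\label{aldous}
As $n\to\infty$, $C_n/\sqrt{2n}$ converges in distribution to $e$ for the
uniform norm, and $(\theta_n,d_{\theta_n}/\sqrt{2n})$ converges in distribution
to $(\mathcal T_e,d)$ for the Gromov--Hausdorff topology.
\end{teo}

Let $\tau_n$ be $\theta_n$ conditioned to be admissible. A tree whose root has
a single, white, child is admissible, so
\begin{equation}\label{eighth}
\mP(\theta_n\text{ is admissible})\ge\frac{\Cat(n-2)}{2\,\Cat(n-1)}\ge\frac18 .
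\end{equation}
Thus any event whose probability tends to $0$ for $\theta_n$ has the same
property for $\tau_n$.

\begin{lem}\label{root}
The space $(\tau_n,d_{\tau_n}/\sqrt{2n})$ converges in distribution to
$(\mathcal T_e,d)$.
\end{lem}

\begin{proof}
For a tree $\tau$, let $\tau^*$ be the largest of the subtrees $\tau^x$ with
$|x|=1$ (the leftmost in case of a tie), and let $H(\tau)$ be the greatest
height of a vertex outside $\tau^*$. These subtrees correspond to the
excursions of the contour function away from $0$. So if $0<\delta<1/4$ and
$C_n>0$ on $[\delta,1-\delta]$, then
\[
\#\theta_n^*\ge(1-2\delta)(n-1)\qquad\text{and}\qquad
H(\theta_n)\le\sup_{t\notin[\delta,1-\delta]}C_n(t).
\]
The excursion $e$ is continuous, positive on $(0,1)$ and zero at both ends.
Letting $n\to\infty$ and then $\delta\to0$, we deduce from Theorem~\ref{aldous}
that $\#\theta_n^*/n\to1$ and $H(\theta_n)/\sqrt n\to0$ in probability. By
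\eqref{eighth} the same holds for $\tau_n$.

Admissibility only concerns the colours of the children of the root. Hence,
given the sequence of their sizes, the subtrees rooted at these children are
independent and uniform. In particular $\tau_n^*$, given its size, is a uniform
plane tree. As $\#\tau_n^*/n\to1$, Theorem~\ref{aldous} shows that $\tau_n^*$,
with distances divided by $\sqrt{2n}$, converges to $\mathcal T_e$. Finally,
every vertex of $\tau_n$ is within distance $H(\tau_n)+1$ of $\tau_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{maps} we may take $(V(\mathbf M_n),d_{gr})=(\tau_n,d_G)$. By
Proposition~\ref{lln} and \eqref{eighth}, for every $\epsilon>0$ we have
\[
R(\tau_n)\le\epsilon\max_{x\in\tau_n}|x|+n^{1/4}
\]
with probability tending to $1$. The sequence $\max_{x\in\tau_n}|x|/\sqrt n$ is
tight by Lemma~\ref{root}, so $R(\tau_n)/\sqrt n\to0$ in probability.
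Proposition~\ref{pairs} bounds the distortion of the identity correspondence,
and gives
\[
d_{GH}\bigg(\Big(\tau_n,\frac{d_G}{\sqrt n}\Big),
\Big(\tau_n,\frac{c\,d_{\tau_n}}{\sqrt n}\Big)\bigg)
\le\frac{2R(\tau_n)+1}{\sqrt n}\longrightarrow0
\]
in probability. By Lemma~\ref{root} the second space converges in distribution
to $c\sqrt2\cdot(\mathcal T_e,d)$, and $c\sqrt2=7\sqrt2/9$.
\end{proof}

\begin{rem}
Under $\Phi$, the trees with $n$ vertices and no white vertex correspond to the
triangulations of an $(n+1)$-gon. For these the same argument applies with
$X=\lfloor J/2\rfloor$ and no conditioning at the root. It gives the limit
$\frac{2\sqrt2}{3}\cdot\mathcal T_e$, which agrees with \cite{CHK}.
\end{rem}

\end{document}
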